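# A continuum of phases for Bramson–Kalikow–Friedli kernels with polynomially decaying memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Bramson–Kalikow–Friedli kernel whose variations decay like a power and which has more than one $g$-measure. This answers a question of Gallesco, Gallo and Takahashi. We also determine all the ergodic $g$-measures of this kernel: they form a stochastically ordered arc, with exactly one measure for each value of the mean in an interval. The single-site oscillations are $O(n^{-1-\alpha})$, and their sum exceeds the one-sided Dobrushin threshold by as little as we wish. The proof computes how the response to an external field changes when one averaging window is added. A fixed point argument then selects the link function so that these changes cancel at all scales.

## 1. Introduction

Let $S=\{-1,+1\}$, and let $\mathcal X^-$ be the set of pasts $\underline x=(x_{-1},x_{-2},\dots)$ with entries in $S$. A *kernel* assigns to each past a probability $g(\cdot\,\underline x)$ on $S$. A *$g$-measure* is the law of a stationary process $(X_t)_{t\in\mathbb Z}$ for which $g$ is the conditional law of $X_0$ given the past. We write $\mathcal F_t=\sigma(X_u:u\le t)$.

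The *variation* $\mathrm{var}_n(g)$ is the supremum of $|g(1\underline x)-g(1\underline y)|$ over pasts that agree at $-1,\dots,-n$. The *oscillation* $\mathrm{osc}_n(g)$ is the same supremum over pasts that differ only at $-n$. A kernel is *regular* if it is bounded away from zero and $\mathrm{var}_n(g)\to0$. It is *in $\ell^p$* if $\sum_n\mathrm{var}_n(g)^p<\infty$, and *attractive* if $g(1\underline x)$ is non-decreasing in $\underline x$. It has an *equilibrium phase transition* if it admits several $g$-measures.

A regular kernel has a unique $g$-measure if it is in $\ell^2$ (Johansson and Öberg, 2003), or if $\sum_n\mathrm{osc}_n(g)<1$ (Fernández and Maillard, 2005). Bramson and Kalikow (1993) gave the first regular kernel with a phase transition. Their kernel is attractive, and so are the later examples of Hulse (2006) and Friedli (2015). In these constructions each scale is taken far larger than the time needed by the previous scales to equilibrate, and no polynomial bound on the variations is obtained. Berger, Hoffman and Sidoravicius (2018) obtained phase transitions in $\ell^p$ for every $p>2$, with kernels that are not attractive.

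Gallesco, Gallo and Takahashi (2014b) studied *dynamic uniqueness*, the property that the chains started from all pasts agree on the future tail $\sigma$-algebra. For lacunary Bramson–Kalikow–Friedli (BKF) models, and for attractive autoregressive models with bi-Lipschitz link, they proved that it is equivalent to being in $\ell^2$. They asked whether any BKF or attractive autoregressive kernel in some $\ell^p$ has an equilibrium phase transition.

We show that the answer is yes for BKF models. The classical examples have two phases, each protected by a large barrier. Ours has a whole interval of phases with no restoring force between them. This picture is borrowed from the linear kernels of Hammond and Sheffield (2013), for which the mean is exactly conserved. Their kernels are not regular, since the constant pasts are absorbing. Regularity forces a nonlinearity, the nonlinearity creates a drift at every scale, and our task is to cancel all of these drifts with a single link function.

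## 2. Results

Let $(m_j)_{j\ge1}$ be increasing odd integers, and let $(\lambda_j)_{j\ge1}$ be positive numbers with sum $1$. A *link* is a non-decreasing function $\psi:[-1,1]\to(0,1)$ with $\psi(r)+\psi(-r)=1$. The *BKF kernel* with these parameters is
$$
g(a\underline x)=\sum_{j\ge1}\lambda_j\,\psi\Big(\frac a{m_j}\sum_{l=1}^{m_j}x_{-l}\Big).
$$
It is regular and attractive. The original Bramson–Kalikow model is the case where $\psi$ is constant on $(0,1]$.

Given a large integer $\theta$ and a large odd integer $m_1$, we set
$$
\eta=4/\theta,\qquad m_{k+1}=m_k^\theta,\qquad \delta_0=1,\qquad \delta_k=m_k^{-\eta},\qquad \lambda_k=\delta_{k-1}-\delta_k\quad(k\ge1).\tag{1}
$$

**Theorem 1.** *There is an integer $\theta$ with the following property. For every $\varepsilon>0$ and every sufficiently large odd $m_1$, there is a strictly increasing link $\psi$ of class $C^{3/2}$ such that the BKF kernel with parameters (1) satisfies:*

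1. *With $\alpha=4/\theta^2$, we have $\mathrm{var}_n(g)=O(n^{-\alpha})$, $\mathrm{osc}_n(g)=O(n^{-1-\alpha})$ and $\sum_n\mathrm{osc}_n(g)\le1+\varepsilon$.*
2. *For each $s\in[-\frac1{10},\frac1{10}]$ there is exactly one ergodic $g$-measure $\mu_s$ with mean $s$. There are no other ergodic $g$-measures.*
3. *If $s<s'$, then $\mu_s$ and $\mu_{s'}$ have a stationary coupling with $X_t\le X_t'$ for all $t$. In particular $\bar d(\mu_s,\mu_{s'})=(s'-s)/2$.*

**Corollary 1.** *For some $p<\infty$, there is a lacunary BKF kernel in $\ell^p$ with an equilibrium phase transition.*

This answers the question recalled above. Since the kernel is attractive, it is also an example of the kind requested in Question 1 of Berger, Hoffman and Sidoravicius (2018). By comparison, the explicit conditions for a phase transition in Friedli (2015) and in Gallesco, Gallo and Takahashi (2014a) apply only to kernels that lie in no $\ell^p$. The smoothness of $\psi$ contrasts with a result of Dias and Friedli (2016). They showed that the Berger–Hoffman–Sidoravicius model has a unique $g$-measure once its majority rule is made Lipschitz at the origin.

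Hulse (2006) showed that the one-sided Dobrushin condition cannot be essentially relaxed. Theorem 1 shows that adding a polynomial decay assumption need not help.

**Corollary 2.** *There is $\alpha>0$ such that, for every $\varepsilon>0$, some regular attractive kernel with $\mathrm{osc}_n(g)=O(n^{-1-\alpha})$ and $\sum_n\mathrm{osc}_n(g)\le1+\varepsilon$ has uncountably many ergodic $g$-measures.*

The shape of the link matters. For the pure majority rule, an arc of phases as in Theorem 1 is impossible.

**Proposition 1.** *For any windows and weights, the original Bramson–Kalikow model has at most one ergodic $g$-measure with positive mean.*

Theorem 1 has two limitations. The exponent $\alpha$ is small, so we do not reach every $p>2$. The link comes from a fixed point theorem, so it is not explicit. We make no claim about phase transitions in $\ell^p$ for the pure majority rule or for autoregressive models.

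## 3. Proof of Theorem 1

Like the earlier constructions, we approximate $g$ by Markov kernels. Let $H_k(s)$ be the constant external field under which the chain with $k$ windows has mean $s$. We first compute $H_k-H_{k-1}$ up to a remainder that is smoother than the link. We then choose the link so that $H_k$ tends to zero on an interval.

### Set-up

Write $\psi=(1+f)/2$ and $A_j(t)=m_j^{-1}\sum_{l=1}^{m_j}X_{t-l}$. A BKF chain is then described by
$$
E[X_t\mid\mathcal F_{t-1}]=\sum_j\lambda_jf(A_j(t)).
$$

Fix an odd $C^\infty$ function $W$ on $\mathbb R$ with $0\le W'\le\frac12$ and
$$
W=0\ \text{ on }[0,0.1],\qquad W>0\ \text{ on }(0.1,\infty),\qquad W'=\tfrac12\ \text{ on }[0.2,\infty).
$$
Fix also an even smooth function $\chi$, equal to $1$ on $[-0.2,0.2]$ and supported in $(-0.3,0.3)$. Put $f_0(s)=s-W(s)$. We may assume $\varepsilon\le0.01$, and we look for $f$ in
$$
\mathcal K=\{f_0+q:\ q\text{ odd},\ \|q\|_{C^{3/2}(\mathbb R)}\le\varepsilon\}.
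$$
For $1<\beta<2$, the $C^\beta$ norm is $\|q\|_\infty+\|q'\|_\infty$ plus the $(\beta-1)$-Hölder constant of $q'$. The set $\mathcal K$ is convex, and it is compact and metrizable in the topology of $C^1_{\rm loc}(\mathbb R)$. Each $f\in\mathcal K$ satisfies $0.49\le f'\le1+\varepsilon$, and $|f|\le0.7$ on $[-1,1]$. The $\frac12$-Hölder constants of the derivatives $f'$ are uniformly bounded.

For $k\ge0$ and $h\in I_k:=[-0.2-0.7\delta_k,\ 0.2+0.7\delta_k]$, the *level $k$ chain with field $h$* is defined by
$$
E[X_t\mid\mathcal F_{t-1}]=\sum_{j\le k}\lambda_jf(A_j(t))+h.
$$
The right side lies in $[-0.9,0.9]$. For $k\ge1$ this is a Markov chain whose state is the last $m_k$ symbols, and for $k=0$ it is i.i.d. Let $\pi_{k,h}$ be its stationary law and $M_k(h)$ its stationary mean.

Driving several chains by the same uniform variables preserves the order of states and of fields. We call this the *monotone coupling*. The function $M_k$ is odd and real analytic, and the monotone coupling gives $M_k'\ge1$. Set
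$$
D_k=M_k(I_k),\qquad H_k=M_k^{-1}:D_k\to I_k.
$$
Then $0<H_k'\le1$ and $H_0(s)=s$. Comparison with the level $k-1$ chains with fields $h\pm0.7\lambda_k$ gives $D_k\subset D_{k-1}$.

The $k$-th window can be added without creating metastable states if
$$
H_{k-1}'-\lambda_kf'\ge\delta_k/4\quad\text{on }D_{k-1}.\tag{$S_k$}
$$
Let $\mathcal K_0=\mathcal K$, and let $\mathcal K_k$ be the closed set of $f\in\mathcal K$ satisfying $(S_1),\dots,(S_k)$.

Throughout, $\theta$ is first taken large, and then $m_1$ is taken large depending on $\theta$ and $\varepsilon$. The constants $C$ and $K$ depend only on $W$ and $\chi$. The letter $Z$ denotes a standard Gaussian variable.

### Two lemmas on finite chains

**Lemma 1.** *Suppose that two laws on $S^\ell$ have conditional means in $[-0.9,0.9]$ that differ by at most $\gamma$ after every word. Then their total variation distance is at most $\min(\ell\gamma,\,C\sqrt\ell\,\gamma)$.*

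*Proof.* Couple step by step for the first bound. For the second, use the chain rule for relative entropy and Pinsker's inequality. ∎

We say that level $k$ *mixes in time $\tau$* if, for every $h\in I_k$, the laws of the state after $\tau$ steps from any two states are within $1/8$ in total variation. The distance to stationarity after $i\tau$ steps is then at most $8^{-i}$. By Lemma 1, the stationary laws of the state for two fields $h,h'$ are within $2\tau|h-h'|$ of each other.

**Lemma 2.** *Suppose that level $k\ge1$ mixes in time $\tau$. Let $b^2=\max_xE_x(A_k(\tau)-M_k(h))^2$, where $x$ is the initial state. Then $|M_k^{(r)}(h)|\le Cb\,\tau^{r/2}$ for $1\le r\le16$.*

*Proof.* Let $F_t=E[X_t\mid\mathcal F_{t-1}]$ under the field $h$. Replacing $h$ by $h+z$, with $z\in\mathbb C$, multiplies the weight of a path of length $\tau$ by
$$
L_z=\prod_{0\le t<\tau}\Big(1+\frac{zX_t}{1+X_tF_t}\Big).
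$$
The variables $X_t/(1+X_tF_t)$ are martingale differences bounded by $10$. Hence
$$
E_x|L_z-1|^2\le(1+100|z|^2)^\tau-1\le1/16\quad\text{for }|z|\le1/(50\sqrt\tau).
$$
The rows of the $\tau$-step matrix $Q_z$ therefore sum to $1$ and are within $1/4$ in $\ell^1$ of the rows of $Q_0$. Any two rows of $Q_0$ are within $1/4$ in $\ell^1$. So $Q_z$ contracts row vectors of sum zero by a factor $1/2$.

Let $\pi$ be stationary for $Q_0$. Then $\pi_z=\lim_i\pi Q_z^i$ exists, is analytic in $z$, and has $\ell^1$ norm at most $2$. For real $z$ it is the stationary law, so
$$
M_k(h+z)-M_k(h)=\sum_x\pi_z(x)\,E_x\big[L_z\,(A_k(\tau)-M_k(h))\big].
$$
The right side is analytic on the disc and bounded by $4b$. Cauchy's estimates finish the proof. ∎

### Adding one window

Let $\mathcal V_k$ be the convex set of even $C^2$ functions $v$ on $\mathbb R$ such that
$$
\frac{0.1}{m_k}\le v\le m_k^{-0.99},\qquad |v(s)-v(s')|\le m_k^{-0.99}|s-s'|^{1/2},\qquad |v'|\le m_k^{-1/2},\qquad |v''|\le1.
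$$
For $v_k\in\mathcal V_k$, define $G_kq(s)=E\,q\big(s+\sqrt{v_k(s)}\,Z\big)$.

**Proposition 2.** *Let $k\ge1$ and $f\in\mathcal K_k$.*

(a) *Level $k$ mixes in time $m_k^2$.*

(b) *Under $\pi_{k,h}$, with $s=M_k(h)$, we have $E|\lambda_kf(A_k(0))+h-H_{k-1}(s)|\le m_k^{-1/3}$.*

(c) *We have $[-0.3,0.3]\subset D_k$, and there is $v_k\in\mathcal V_k$ such that*
$$
H_k=H_{k-1}-\lambda_kG_kf+R_k\ \text{ on }D_k,\qquad \|R_k\|_{C^{7/4}(D_k)}\le m_k^{-1/80}.\tag{2}
$$
*The functions $v_k$ and $\chi R_k$ depend continuously on $f\in\mathcal K_k$ in the uniform norm.*

*Proof.* We argue by induction on $k$. Write $n=m_k$, $\lambda=\lambda_k$, $\delta=\delta_k=n^{-\eta}$, $M=M_{k-1}$, $H=H_{k-1}$, $A_t=A_k(t)$ and $B=\lceil n^\eta\rceil$.

The notation $O_*(w)$ stands for a quantity bounded in absolute value by $Kn^{Kη}w$. The only part of the induction hypothesis that enters $K$ is that level $k-1$ mixes in time $n^{\eta/2}$. This is (a) for $k\ge2$ and is trivial for $k=1$. So $K$ is independent of $k$ and $\theta$, and we choose $\theta$ such that $K\eta\le10^{-4}$, with $K\ge1$.

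By Lemma 2 with $b\le2$, and because $M'\ge1$, the first sixteen derivatives of $M$ and of $H$ are $O_*(1)$.

*Step 1: an equation for $A_t$.* The level $k$ chain is the level $k-1$ chain in the field $h_t=\lambda f(A_t)+h\in I_{k-1}$. This field changes by at most $3/n$ per step. Put $\Phi(y)=M(\lambda f(y)+h)$. Lemma 1 over $B$ steps and the mixing of level $k-1$ give, on every path,
$$
E[X_t\mid\mathcal F_{t-B}]=\Phi(A_t)+O_*(n^{-1}).\tag{3}
$$
As in Gordin's martingale decomposition, define
$$
\xi_u=\sum_{i=0}^{B-1}\big(E[X_{u+i}\mid\mathcal F_u]-E[X_{u+i}\mid\mathcal F_{u-1}]\big).
$$
These are martingale differences bounded by $2B$. Over any interval of times, the sum of the $\xi_u$ differs from the sum of the $X_u-E[X_u\mid\mathcal F_{u-B}]$ by at most $4B^2$. Therefore
$$
A_t=\frac1n\sum_{u=t-n}^{t-1}\big(\Phi(A_u)+\xi_u\big)+O_*(n^{-1}).\tag{4}
$$
This holds for $t\ge2n$ from any initial state, and for all $t$ in stationarity.

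*Step 2: concentration.* The increasing map $\Phi:[-1,1]\to D_{k-1}$ has a fixed point $y_*$. For $y\in D_{k-1}$ with $y\ge y_*$, condition $(S_k)$ gives
$$
H(y)-H(\Phi(y))=H(y)-\lambda f(y)-h\ge\tfrac\delta4(y-y_*).
$$
Using $0<H'\le1$, and arguing symmetrically for $y\le y_*$, we get
$$
|\Phi(y)-y_*|\le(1-\delta/4)|y-y_*|\quad\text{on }D_{k-1}.
$$
Let $\bar A_t=n^{-1}\sum_{u=t-n}^{t-1}\Phi(A_u)$, which lies in $D_{k-1}$. By (4) and Azuma's inequality, $\|A_t-\bar A_t\|_4=O_*(n^{-1/2})$. Since $\Phi'=O_*(1)$, for $t\ge3n$ we have
$$
\|\bar A_t-y_*\|_4\le(1-\delta/4)\max_{t-n\le u<t}\|\bar A_u-y_*\|_4+O_*(n^{-1/2}).
$$
Set $t_0=\lceil n^{1+2\eta}\rceil$. Iterating, we obtain from every initial state
$$
\|A_t-y_*\|_4=O_*(n^{-1/2}),\qquad t\ge t_0.\tag{5}
$$

*Step 3: mixing.* We have $0\le\Phi'(y_*)\le1-\delta/4$ and
$$
\Phi(y)=y_*+\Phi'(y_*)(y-y_*)+O_*(|y-y_*|^{3/2}).
$$
Take expectations in (4), use (5), and iterate again. This gives $EA_t=y_*+O_*(n^{-3/4})$ for $t\ge3t_0$. By (3), the same estimate holds for $EX_t$.

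Run two chains in the monotone coupling. Both lie between the chains started from the two constant states, so they disagree at a given time $t\ge3t_0$ with probability $O_*(n^{-3/4})$. At time $4t_0$ their states therefore differ in $\Delta$ places, where $E\Delta=O_*(n^{1/4})$. Their level $k-1$ states agree except with probability $O_*(n^{-3/4})$.

When these lower states agree, the conditional means along any common continuation differ by at most $3\Delta/n$. By Lemma 1, the laws of the next $n$ symbols are then within $C\Delta/\sqrt n$. The laws of the two states at time $5t_0$ are thus within $O_*(n^{-1/4})\le1/8$. Hence level $k$ mixes in time $5t_0\le n^2$, which proves (a).

Lemma 2, with $\tau=5t_0$, and (5) now give $M_k^{(r)}=O_*(n^{(r-1)/2})$. The derivative $H_k^{(r)}$ is a linear combination of terms $(M_k')^{-l}\prod_iM_k^{(r_i)}$ with $l\ge1$, $r_i\ge2$ and $\sum_i(r_i-1)=r-1$. Therefore
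$$
H_k^{(r)}=O_*(n^{(r-1)/2}),\qquad 1\le r\le16.\tag{6}
$$

*Step 4: the mean field.* From now on the chain is stationary. Put $s=M_k(h)=EA_t$ and $Y_t=A_t-s$. By (5), $\|Y_t\|_4=O_*(n^{-1/2})$. Equation (3) and Taylor's formula give
$$
s=EM(h_t)+O_*(n^{-1})=M(Eh_t)+O_*(n^{-1}).
$$
Applying $H$ yields $Eh_t=H(s)+O_*(n^{-1})$. This proves (b), and it can be rewritten as
$$
H_k(s)=H(s)-\lambda Ef(A_0)+O_*(n^{-1}).\tag{7}
$$

*Step 5: linearization.* Let $\varphi(y)=f(s+y)-f(s)-f'(s)y$. Then $|\varphi'(y)|\le C|y|^{1/2}$ and $Ef(A_0)=f(s)+E\varphi(Y_0)$. Put $\rho=\rho(s)=\lambda f'(s)/H'(s)$. By $(S_k)$ we have $0\le\rho\le1-\delta/4$. Step 4 gives
$$
h_t-H(s)=\lambda f'(s)Y_t+\lambda\big(\varphi(Y_t)-E\varphi(Y_t)\big)+O_*(n^{-1}).
$$
It follows that $\|\Phi(A_t)-s-\rho Y_t\|_2=O_*(n^{-3/4})$.

Let $\kappa$ be the uniform law on $\{1,\dots,n\}$. Equation (4) now reads $Y=\kappa*(\rho Y+\xi)+e$, with $\|e_t\|_2=O_*(n^{-3/4})$. Solving it, we find
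$$
\|Y_0-U\|_2=O_*(n^{-3/4}),\qquad U=\sum_{u\ge1}w_u\xi_{-u},\qquad w=\sum_{i\ge0}\rho^i\kappa^{*(i+1)}.
$$
Both $w$ and $\partial_\rho w$ have $\ell^1$ norm $O_*(1)$ and $\ell^\infty$ norm $O_*(n^{-1})$, and $w\ge\kappa$. So $V(\rho):=\sum_uw_u^2$ is at least $1/n$, and $V$ and $V'$ are $O_*(n^{-1})$. By the Cauchy–Schwarz inequality,
$$
E|\varphi(Y_0)-\varphi(U)|\le CE\big[(|Y_0|+|U|)^{1/2}|Y_0-U|\big]=O_*(n^{-1}).\tag{8}
$$

*Step 6: Gaussian approximation.* Let $\Sigma(h')$ be the value of $E\xi_0^2$ for the stationary level $k-1$ chain with constant field $h'$, where $\xi_0$ is defined with the same $B$. By monotonicity, $\xi_0$ is $X_0-E[X_0\mid\mathcal F_{-1}]$ times an $\mathcal F_{-1}$-measurable factor that is at least $1$. So $\Sigma\ge1-0.9^2=0.19$.

The quantity $E[\xi_u^2\mid\mathcal F_{u-B}]$ is determined by the transition probabilities of $2B$ consecutive steps. By Lemma 1, changing these by at most $\gamma$ changes it by at most $CB^3\gamma$. Together with the mixing of level $k-1$, this shows that $\Sigma$ and its Lipschitz constant are $O_*(1)$. Writing $\Sigma_s=\Sigma(H(s))$, it also shows that
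$$
\big\|E[\xi_u^2\mid\mathcal F_{u-B}]-\Sigma_s\big\|_1=O_*(n^{-1/2}).\tag{9}
$$

We now use Lindeberg's method. Let $\tilde\varphi(y)=E\varphi(y+n^{-2/3}Z)$. Then
$$
\|\tilde\varphi-\varphi\|_\infty\le Cn^{-1},\qquad\|\tilde\varphi''\|_\infty\le Cn^{1/3},\qquad\|\tilde\varphi'''\|_\infty\le Cn.
$$
In $E\tilde\varphi(U)$, replace $\xi_{-1},\xi_{-2},\dots$ one at a time by independent Gaussians $\sqrt{\Sigma_s}\,Z_u$. Put
$$
U_u=\sum_{i<u}w_i\sqrt{\Sigma_s}\,Z_i+\sum_{i>u}w_i\xi_{-i}.
$$
The first-order terms have mean zero, so the error of the $u$-th replacement is
$$
\tfrac12w_u^2\,E\big[\tilde\varphi''(U_u)(\xi_{-u}^2-\Sigma_s)\big]+O_*(nw_u^3).
$$
Deleting from $U_u$ the terms with $u<i<u+B$ changes $\tilde\varphi''(U_u)$ by $O_*(1)$. After this deletion, (9) bounds the expectation by $O_*(n^{1/3-1/2})$. The $u$-th error is thus $O_*(w_u^2)$, and the total error is $O_*(n^{-1})$. With (8), we conclude that
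$$
Ef(A_0)=Ef\big(s+\sqrt{v^\circ(s)}\,Z\big)+O_*(n^{-1}),\qquad v^\circ(s):=\Sigma_s\,V(\rho(s)).\tag{10}
$$

The function $v^\circ$ is defined and even on $D_{k-1}$, and $v^\circ\ge0.19/n$. Its supremum and its $\frac12$-Hölder constant are $O_*(n^{-1})$. Extend it continuously by a constant outside $D_{k-1}$. Let $v_k$ be its convolution with a smooth, even, compactly supported probability density of width $n^{-1/2}$. Then
$$
v_k-v^\circ=O_*(n^{-5/4}),\qquad v_k^{(r)}=O_*(n^{-5/4+r/2})\quad(1\le r\le16),
$$
and $v_k\in\mathcal V_k$. Since $|\partial_vEf(s+\sqrt v\,Z)|\le Cv^{-1/4}$, equation (10) remains true with $v_k$ in place of $v^\circ$.

*Step 7: the remainder.* Define $R_k$ by (2). By (7) and (10), $R_k=O_*(n^{-1})$. Summing (2) over the levels $j\le k$ gives $|H_k-W|\le0.02$ on $D_k$ when $m_1$ is large. At the right endpoint of $D_k$ we have $H_k\ge0.2$, while $W(0.3)\le0.1$. Hence $[-0.3,0.3]\subset D_k$.

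Differentiating the Gaussian density in $G_kf$ costs a factor $O_*(n^{1/2})$ per derivative. With (6), this gives $R_k^{(16)}=O_*(n^8)$. Interpolation between $C^0$ and $C^{16}$ on $D_k$ yields
$$
\|R_k\|_{C^{7/4}(D_k)}=O_*\big(n^{-57/64}\,n^{8\cdot7/64}\big)=O_*(n^{-1/64})\le n^{-1/80}.
$$
Finally, all the objects used are built from $f$, $f'$ and finite chains with positive conditional probabilities. They therefore depend continuously on $f$. ∎

### Inverting the sum of the smoothing operators

By (2), the link enters $\lim_kH_k$ through the operator $T=\sum_k\lambda_kG_k$. The remainders are a quarter of a derivative smoother than the link. We now show that inverting $T$ costs no more than this, because the tails $\delta_k$ decay slowly.

For $\sigma=\sqrt{v_k}$ with $v_k\in\mathcal V_k$, both $\sigma'$ and $\sigma\sigma''$ are bounded by $C$. Gaussian integration by parts gives
$$
\begin{aligned}
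(G_kq)'&=E\big[q'(s+\sigma Z)(1+\sigma'Z)\big],\\
(G_kq)''&=E\big[q''(s+\sigma Z)\big((1+\sigma'Z)^2+\sigma\sigma''\big)\big].
\end{aligned}\tag{11}
$$
So $T$ is bounded on $C^2(\mathbb R)$. Also $\|Tq-q\|_\infty\le m_1^{-0.99}\|q''\|_\infty$. By interpolation,
$$
\|Tq-q\|_{C^{7/4}}\le Cm_1^{-1/10}\big(\|q'\|_\infty+\|q''\|_\infty\big).\tag{12}
$$

**Proposition 3.** *Let $v_k\in\mathcal V_k$ for all $k$. For every odd $r\in C^{7/4}(\mathbb R)$ there is an odd $q$ with $Tq=r$ and $\|q\|_{C^{3/2}}\le C\|r\|_{C^{7/4}}$.*

*Proof.* We use the standard method of freezing coefficients. Normalize $\|r\|_{C^{7/4}}=1$ and take a Littlewood–Paley decomposition $r=r_*+\sum_{N>N_0}r_N$, where $N$ runs over powers of $2$. Here $r_N$ has spectrum in $N/2\le|\omega|\le2N$, and
$$
\|r_N\|_\infty\le CN^{-7/4},\qquad\|r_*\|_{C^2}\le CN_0.
$$

Fix $N$ and let $s_i=iN^{-1/2}$ for $i\in\mathbb Z$. Let $G_{k,i}$ be convolution with the centered Gaussian of variance $v_k(s_i)$. The operator $T_i=\sum_k\lambda_kG_{k,i}$ has symbol
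$$
p_i(\omega)=\sum_k\lambda_ke^{-v_k(s_i)\omega^2/2}.
$$
The levels with $m_k\ge N^3$ have $v_k\le N^{-2}$ and total weight at least $N^{-3\eta}$. So $p_i\ge e^{-8}N^{-3\eta}$ for $|\omega|\le4N$. Moreover, $|\omega|^j|p_i^{(j)}(\omega)|\le C$ for $j\le2$. Hence $1/p_i$, smoothly cut off to $N/4\le|\omega|\le4N$, is the Fourier transform of a kernel with $L^1$ norm at most $CN^{9\eta}$.

We thus obtain a function $u_i$, with the same spectrum as $r_N$, such that
$$
T_iu_i=r_N,\qquad\|u_i\|_\infty\le Cb_N,\qquad b_N:=N^{-7/4+9\eta}.
$$
By Bernstein's inequalities, $\|u_i^{(j)}\|_\infty\le CN^jb_N$ for $j\le2$, and $u_i$ has a primitive bounded by $Cb_N/N$.

Let $(\zeta_i)$ be a smooth partition of unity with $\zeta_i$ supported within $N^{-1/2}$ of $s_i$, and with $|\zeta_i^{(j)}|\le CN^{j/2}$ for $j\le2$. Put $q_N=\sum_i\zeta_iu_i$. Then $\|q_N\|_{C^j}\le CN^jb_N$ for $j\le2$, and
$$
Tq_N(s)-r_N(s)=\sum_k\lambda_k\Big(G_kq_N(s)-\sum_i\zeta_i(s)G_{k,i}u_i(s)\Big).
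$$
We claim that each bracket is at most $CN^{-1/5}b_N$ in absolute value. Write $\sigma=\sqrt{v_k}$.

Suppose first that $m_k\le N^{3/2}$, so that $\sigma\ge0.3N^{-3/4}$. One integration by parts, using the primitive of $u_i$, bounds each of the two terms by $C(N^{1/2}+N^{3/4})b_N/N$.

Suppose next that $m_k>N^{3/2}$, so that $\sigma\le N^{-0.74}$. Replacing $\zeta_i(s+\sigma Z)$ by $\zeta_i(s)$ costs $CN^{-0.24}b_N$. It remains to replace $v_k(s)$ by $v_k(s_i)$, where $|s-s_i|\le N^{-1/2}$.

- If $m_k\le N^3$, the two Gaussian laws are within $Cm_k^{0.01}N^{-1/4}\le CN^{-0.22}$ in total variation.
- If $m_k>N^3$, the cost is at most $C\|u_i'\|_\infty\sup\sigma\le CN^{-0.4}b_N$.

This proves the claim.

By (11), $\|Tq_N-r_N\|_{C^2}\le CN^2b_N$. Interpolation gives
$$
\|Tq_N-r_N\|_{C^{7/4}}\le CN^{-1/40+9\eta},\qquad\|q_N\|_{C^{3/2}}\le CN^{-1/4+9\eta}.
$$
Since $\eta\le10^{-4}$, both bounds are summable over dyadic $N$. Choose $N_0$ so that the first sum is at most $1/4$. For $m_1$ large, (12) gives $\|Tr_*-r_*\|_{C^{7/4}}\le1/4$. Then $\tilde q=r_*+\sum_Nq_N$ satisfies
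$$
\|\tilde q\|_{C^{3/2}}\le C,\qquad\|r-T\tilde q\|_{C^{7/4}}\le1/2.
$$
Iterating on the error and summing gives an exact solution. Each $v_k$ is even, so the odd part of this solution is also a solution. ∎

### Choice of the link

Let $\mathcal R_k$ be the set of odd functions with $C^{7/4}(\mathbb R)$ norm at most $m_k^{-1/100}$. Proposition 2 provides a continuous map $f\mapsto(v_k,\chi R_k)$ from the closed set $\mathcal K_k$ into the convex set $\mathcal V_k\times\mathcal R_k$, equipped with the uniform norm.

A continuous map from a closed subset of a metric space into a convex subset of a normed space extends continuously to the whole space, with values in that convex set (Dugundji, 1951). We obtain continuous maps
$$
\mathcal K\ni f\longmapsto(v_k^f,r_k^f)\in\mathcal V_k\times\mathcal R_k.
$$
If $\mathcal K_k$ is empty, we take a constant map. Let $T^f$ be the operator built from the $v_k^f$, and define
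$$
\Gamma(f)=\Big\{\tilde f\in\mathcal K:\ T^f\tilde f=f_0+\sum_kr_k^f\Big\}.
$$

For $\tilde f=f_0+q$, the equation reads $T^fq=\sum_kr_k^f-(T^ff_0-f_0)$. By (12), the $C^{7/4}$ norm of the right side tends to zero as $m_1\to\infty$, uniformly in $f$. So $\Gamma(f)$ is non-empty by Proposition 3. It is convex, and $\Gamma$ has closed graph by dominated convergence.

A correspondence with these properties on a compact convex subset of a locally convex space has a fixed point (Glicksberg, 1952). Fix $f\in\Gamma(f)$ and drop the superscripts. Since $f_0(s)=s-W(s)$, we have
$$
s=W(s)+\sum_{j\ge1}\big(\lambda_jG_jf(s)-r_j(s)\big).\tag{13}
$$

We show by induction that $f\in\mathcal K_k$ for all $k$, so that the extensions are not actually used at $f$. Assume $f\in\mathcal K_{k-1}$. For $j<k$, equation (2) holds and $r_j=\chi R_j$. Summing (2) and using (13), we get on $D_{k-1}$
$$
H_{k-1}=W+\sum_{j\ge k}(\lambda_jG_jf-r_j)+(1-\chi)\sum_{j<k}R_j.\tag{14}
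$$
Consequently,
$$
H_{k-1}'-\lambda_kf'=\delta_kf'+\sum_{j\ge k}\big(\lambda_j(G_jf-f)'-r_j'\big)+\Big(W+(1-\chi)\sum_{j<k}R_j\Big)'.
$$
The last term is non-negative. Indeed, it equals $W'$ on $[-0.2,0.2]$, and elsewhere it is at least $\frac12-Cm_1^{-1/80}$. By (11), $|(G_jf-f)'|\le Cv_j^{1/4}\le Cm_j^{-1/5}$. Therefore
$$
H_{k-1}'-\lambda_kf'\ge0.49\,m_k^{-\eta}-Cm_k^{-1/100}\ge\delta_k/4,
$$
which is $(S_k)$.

Thus Proposition 2 applies at every level, and (14) gives
$$
H_k\longrightarrow W\quad\text{uniformly on }[-0.2,0.2].\tag{15}
$$
We let $g$ be the BKF kernel with link $\psi=(1+f)/2$.

### Proof of item 1

For $k\ge2$ we have $\delta_{k-1}=m_k^{-\alpha}$. If $m_{k-1}\le n<m_k$, then $\mathrm{var}_n(g)\le\delta_{k-1}\le n^{-\alpha}$. Moreover,
$$
\mathrm{osc}_n(g)\le\|f'\|_\infty\sum_{j:\,m_j\ge n}\frac{\lambda_j}{m_j}.
$$
The right side is $O(n^{-1-\alpha})$, and its sum over $n$ is $\|f'\|_\infty\le1+\varepsilon$. ∎

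### Proof of items 2 and 3

Write $\nu_{k,s}=\pi_{k,H_k(s)}$ and $\ell_k=m_k^3$. We begin with a comparison that will be used twice.

Let $P$ be the law of a stationary level $k$ chain in a predictable field $h_t\in I_k$ that changes by at most $3/m_{k+1}$ per step. Let $h'\in I_k$ be $\mathcal F_{-1}$-measurable. Condition on $\mathcal F_{-1}$, apply Lemma 1 to the next $m_k^4$ steps, and use Proposition 2(a). For the laws of a block of length $\ell_k$, this gives
$$
d_{TV}\big(P,\ E\,\pi_{k,h'}\big)\le m_k^4\,E|h_0-h'|+m_k^{-1}.\tag{16}
$$

*Existence.* Let $|s|\le0.1$. Apply (16) with $P=\nu_{k+1,s}$ and $h'=H_k(s)$. By Proposition 2(b), the $\ell_k$-block laws of $\nu_{k+1,s}$ and $\nu_{k,s}$ are within $2/m_k$. So $\nu_{k,s}$ converges weakly to a stationary law $\mu_s$ with mean $s$, whose $\ell_k$-block law is within $3/m_k$ of that of $\nu_{k,s}$.

By (15), $H_k(s)\to W(s)=0$. The kernels of the $\nu_{k,s}$ therefore converge uniformly to $g$, and $\mu_s$ is a $g$-measure.

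Fix a cylinder function. By Proposition 2(a), its average over an $\ell_k$-block has variance $O(1/m_k)$ under $\nu_{k,s}$. The variance under $\mu_s$ then also tends to zero, so $\mu_s$ is ergodic.

*Order.* If $s<s'$ in $D_k$, then $H_k(s)<H_k(s')$. The monotone coupling gives an ordered stationary coupling of $\nu_{k,s}$ and $\nu_{k,s'}$. In it, the two chains differ at a given time with probability $(s'-s)/2$. Passing to a weak limit proves item 3.

*Uniqueness.* Let $\mu$ be an ergodic $g$-measure with mean $s$. Apply (16) with
$$
P=\mu,\qquad h_t=\sum_{j>k}\lambda_jf(A_j(t)),\qquad h'=h_0.
$$
The $\ell_k$-block law of $\mu$ is within $1/m_k$ of that of the mixture $E\,\nu_{k,s_k}$, where $s_k=M_k(h_0)$ is random. Since $|h_0|\le\delta_k$, (15) shows that $|s_k|\le0.2$ for large $k$, and that $W(s_k)\to0$ uniformly.

The average of an $\ell_k$-block concentrates at $s$ under $\mu$. Under $\nu_{k,s'}$ it concentrates at $s'$, uniformly in $s'$. Hence $s_k\to s$ in probability, so $W(s)=0$ and $|s|\le0.1$. The ordered couplings now give, for every cylinder $F$,
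$$
\mu(F)=\lim_kE\,\nu_{k,s_k}(F)=\lim_k\nu_{k,s}(F)=\mu_s(F).
$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Corollaries 1 and 2 and of Proposition 1

### Proof of Corollaries 1 and 2

The kernel of Theorem 1 is in $\ell^p$ for every $p>1/\alpha$. Lacunarity in the sense of Gallesco, Gallo and Takahashi (2014b) requires $m_{j+1}\ge4m_j/(1-r_0)$ for some $r_0\in[0,1)$ with $\psi(r_0)>\psi(-r_0)$. This holds with $r_0=1/2$. Both corollaries now follow from items 1 and 2. ∎

### Proof of Proposition 1

Let $P^{\underline x}$ be the law of the future given the past $\underline x$. We use the Jacod–Shiryaev criterion in the form obtained in the proof of Theorem 1 of Gallesco, Gallo and Takahashi (2014b). For a regular kernel, $P^{\underline x}\ll P^{\underline y}$ holds if
$$
\sum_t\big(g(1\omega_{t-1}\cdots\omega_0\underline x)-g(1\omega_{t-1}\cdots\omega_0\underline y)\big)^2<\infty\quad\text{for }P^{\underline x}\text{-a.e. }\omega.
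$$

Let $\mu$ and $\mu'$ be ergodic $g$-measures whose means exceed some $c>0$. Choose pasts $\underline x$ and $\underline y$ whose backward averages converge to the respective means. Choose them also so that the future is $P^{\underline x}$-a.s. generic for $\mu$ and $P^{\underline y}$-a.s. generic for $\mu'$.

For $P^{\underline x}$-a.e. $\omega$ there is $b<\infty$ such that, for every $l$, the sum of the first $l$ symbols of each of $\underline x$, $\underline y$ and $\omega$ is at least $cl-b$. Let $t>2b/c$. Every window of length $m_j>t$ then has a positive sum, for both pasts. Windows of length $m_j\le t$ do not depend on the past.

The series above thus has finitely many non-zero terms. Hence $P^{\underline x}\ll P^{\underline y}$, and $\mu=\mu'$. ∎
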